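\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Sch}{\mathcal S}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\ess}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
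\newcommand{\tr}{\operatorname{tr}}

\title[Short proofs for commutators with two matrix weights]
{Commutators with Two Matrix Weights:\\ Short Proofs and the Critical Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Li, Liang, Shen and Wick on
commutators of Calder\'on--Zygmund operators with a matrix symbol
between two matrix-weighted spaces.  Their descriptions of the norm,
the essential norm and, for Riesz transforms, the Schatten norms are
all derived from two elementary estimates on a single cube.  The
non-degeneracy assumption is weakened, and the Schatten
characterization is extended to all $1<r<\infty$.

One of their assertions, that only constant symbols give commutators
in $\mathcal S^r$ when $r\leq d$, is false even for scalar weights.
We show that the correct range for general $\mathcal A_2$ weights is
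$r\leq d-1$.
\end{abstract}

\maketitle

\section*{Introduction and the main results}

The size of a commutator with a singular integral is governed by the
mean oscillations of its symbol.  This was shown for boundedness by
Coifman, Rochberg and Weiss \cite{CRW}, for compactness by Uchiyama
\cite{Uchiyama}, and for Schatten classes by Janson and Wolff
\cite{JW} and by Rochberg and Semmes \cite{RS}.  The theory for two
scalar weights began with Bloom \cite{Bloom} and was continued in
\cite{HLW,LaceyLi,HOS,LLWW}.  Boundedness with matrix weights and a
matrix symbol was studied in \cite{IKP,Isr,IPT}.

Li, Liang, Shen and Wick \cite{LLSW} recently treated all three
questions for two matrix weights.  In this paper we give one short
argument for their Theorems A, B and C.  The exception is part (ii) of
their Theorem C, which is false as stated.  We give a counterexample
and prove a sharp replacement.

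Throughout, $1<p<\infty$, the weights $U,V$ are $m\times m$ matrix
$\mathcal A_p$ weights on $\R^d$, and $B:\R^d\to\C^{m\times m}$ is
locally integrable.  We write $C_{B,T}=[M_B,T\otimes I_m]$.  With the
reducing matrices recalled in Section~\ref{sec:def} and
$B_Q=\fint_QB$, the oscillations used in \cite{LLSW} are
\begin{align*}
 \alpha_Q&=\Big(\fint_Q\|V^{1/p}(B-B_Q)\cU_Q^{-1}\|^p\Big)^{1/p},\\
 \beta_Q&=\Big(\fint_Q\|U^{-1/p}(B^*-B_Q^*)(\cV_Q')^{-1}\|^{p'}
          \Big)^{1/p'},
\end{align*}
and $\omega_Q=\max\{\alpha_Q,\beta_Q\}$.  The condition
$\sup_Q\omega_Q<\infty$ defines $\BMO^p_{V,U}$.

\medskip
\noindent\textbf{Theorem A.}
Every Calder\'on--Zygmund operator $T$ satisfies
$$
 \|C_{B,T}\|_{L^p(U)\to L^p(V)}\lesssim\sup_Q\omega_Q.
$$
The two sides are comparable when the kernel is non-degenerate in the
sense of Definition~\ref{def:nondeg}.

\medskip
The first assertion goes back to Isralowitz, Pott and Treil
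\cite{IPT}.  For compactness, put
$$
 \mathcal T_{V,U,p}(B)=\lim_{a\to\infty}\sup\big\{\omega_Q:
 \ell(Q)\leq1/a\ \text{ or }\ \ell(Q)\geq a\ \text{ or }\
 \dist(Q,0)\geq a\big\}.
$$

\noindent\textbf{Theorem B.}
If $B\in\BMO^p_{V,U}$, then the essential norm of
$C_{B,T}:L^p(U)\to L^p(V)$ satisfies
$$
 \|C_{B,T}\|_{\ess}\lesssim\mathcal T_{V,U,p}(B).
$$
For a non-degenerate kernel the two sides are comparable, and
$C_{B,T}$ is compact exactly when $B\in\BMO^p_{V,U}$ and
$\mathcal T_{V,U,p}(B)=0$.

\medskip
In \cite{LLSW} the kernel is non-degenerate in a specified variable
for Theorem A and in both variables for Theorem B.  Each of these
conditions implies ours.

We turn to $p=2$ and a Riesz transform $R_j$.  For adjacent dyadic
systems $\D^1,\ldots,\D^{3^d}$, let
$$
 \|B\|_{\mathfrak B^{r,q}_{V,U}}
 =\sum_{i=1}^{3^d}\|(\omega_Q)_{Q\in\D^i}\|_{\ell^{r,q}}.
$$
The definition in \cite{LLSW} uses Hilbert--Schmidt norms of matrices,
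which changes this quantity by at most a factor $\sqrt m$.

\medskip
\noindent\textbf{Theorem C.}
If $U,V\in\mathcal A_2$, $1<r<\infty$ and $1\leq q\leq\infty$, then
$$
 \|C_{B,R_j}\|_{\Sch^{r,q}(L^2(U),L^2(V))}
 \simeq\|B\|_{\mathfrak B^{r,q}_{V,U}}.
$$

The cases $q=r>d$ and $(r,q)=(d,\infty)$, with $d\geq2$, are parts (i)
and (iii) of \cite[Theorem~C]{LLSW}.  For $U=V$ and a scalar symbol,
Hyt\"onen and Quan \cite{HQ} obtain estimates of this kind for more
general operators and spaces by dyadic representation.

Part (ii) of \cite[Theorem~C]{LLSW} states that $B$ is constant if
$d\geq2$ and $C_{B,R_j}\in\Sch^r$ for some $r\leq d$.  It is deduced
there from the scalar statement \cite[Theorem~1.3]{LLWW}.  The
following example contradicts both.  In the plane, take
$$
 \eta(x)=\min\big\{1,\big||x|-1\big|\big\},\qquad
 U=\eta^{-3/4},\qquad V=\eta^{3/4},\qquad B=\one_{\{|x|<1\}}.
$$
Both weights belong to $A_2$.  If $|x|<1<|y|$, then
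$\eta(x),\eta(y)\leq|x-y|$, so
$$
 \|C_{B,R_j}\|_{\Sch^2}^2
 \lesssim\int_{|x|<1}\int_{|y|>1}
 \frac{\eta(x)^{3/4}\eta(y)^{3/4}}{|x-y|^4}\,dy\,dx
 \lesssim\int_{|x|<1}\eta(x)^{-1/2}\,dx<\infty.
$$
The range in which the symbol must be constant depends on the local
integrability of
$$
 \nu(x)=\|U(x)\|^{1/2}\|V^{-1}(x)\|^{1/2}.
$$

\noindent\textbf{Theorem C$'$.}
Let $d\geq2$ and $1\leq t\leq d/(d-1)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item If $r>(d-1)t$, there are $U,V\in\mathcal A_2$ with
$\nu\in L^t_{\rm loc}$ and a nonconstant $B$ such that
$C_{B,R_j}\in\Sch^r(L^2(U),L^2(V))$.
\item If $0<r\leq(d-1)t$, $U,V\in\mathcal A_2$ and
$\nu\in L^t_{\rm loc}$, then $C_{B,R_j}\in\Sch^r(L^2(U),L^2(V))$ if
and only if $B$ is constant almost everywhere.
\end{enumerate}

The function $\nu$ is always locally integrable.  Thus the range valid
for all pairs of $\mathcal A_2$ weights is exactly $r\leq d-1$.  The
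classical range $r\leq d$ is recovered when
$\nu\in L^{d/(d-1)}_{\rm loc}$, for instance for one scalar weight or
for uniformly elliptic weights.

\subsection*{Proof strategy}
We work with the $L^1$ oscillation
$$
 \gamma_Q=\fint_Q\|\cV_Q(B-B_Q)\cU_Q^{-1}\|.
$$
Lemma~\ref{lem:JN} bounds $\alpha_Q$ and $\beta_Q$, with exponents
slightly larger than $p$ and $p'$, in terms of the numbers $\gamma_R$
for dyadic subcubes $R$ of $Q$.  Since this holds on each cube, it
compares the suprema, the limits and the sequence norms of $\omega_Q$
and $\gamma_Q$ at the same time.

Lemma~\ref{lem:test} bounds $\gamma_Q$ by one pairing of the
commutator with two test functions.  These functions are normalized,
tend weakly to zero along small, large and distant cubes, and are
nearly weakly orthonormal (NWO).  The three properties give the three
lower estimates.

The larger exponents shorten the upper estimates.  In Theorem B, the
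cubes of moderate size and position contribute to the usual sparse
bound a term involving only weaker norms on a bounded set.  Such a
term is negligible near the diagonal.  We therefore need neither a
localized sparse theorem nor an approximation of the symbol.  In
Theorem C, the factors of the kernel that contain $B$ are themselves
NWO, so the symbol need not be expanded in Haar functions.  Block
weights and complex medians are not used.

\subsection*{Further comments}
Apart from textbook results, we quote only the basic properties of
matrix $\mathcal A_p$ weights and, for the upper estimates in Theorems
A and B, convex-body domination \cite{NPTV}.  Both are also used in
\cite{LLSW}.  No theorem on commutators or weighted BMO is assumed.

Several ideas are borrowed.  The equivalence of $\sup_Q\gamma_Q$ and
$\sup_Q\omega_Q$ is \cite[Corollary~4.7]{IPT}.  Our proof of its local
form uses the John--Nirenberg stopping time as in \cite{LOR}; for
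scalar weights, compare the appendix of \cite{HOS}.  Unweighted
versions of the comparison of sequence norms appear in
\cite{RS,HytSchatten}, and scalar two-weight versions in \cite{LLWW}.
Lemma~\ref{lem:test} is a dual form of Hyt\"onen's approximate weak
factorization \cite{HytJacobian}, applied to the same matrix entries
as in \cite{LLSW}.  That method gives Schatten lower bounds in
\cite{HytSchatten,HQ}.  The passage to $\C^{2m}$ and the sparse bound
with larger exponents follow \cite{IPT}.  The compact approximant is
essentially the one in \cite{LLSW}.  Lemma~\ref{lem:NWO} and its use
with Fourier expansions of the kernel are due to Rochberg and Semmes
\cite{RS}.

We do not revisit the Sobolev estimates of \cite[Theorem~D]{LLSW}.
They do not depend on the false assertion.

\section{Definitions and the boundedness theorem}\label{sec:def}

Cubes have sides parallel to the axes, and $\D(Q)$ is the family of
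dyadic subcubes of $Q$, including $Q$.  Matrices carry the operator
norm.  We write
$$
 \|F\|_{s,Q}=\Big(\fint_Q\|F\|^s\Big)^{1/s},\qquad
 M_sf(x)=\sup_{Q\ni x}\|f\|_{s,Q}.
$$
The operator $M_s$ is bounded on $L^p$ when $s<p$.  Implicit constants
may depend on $d$, $m$, the exponents, the constants of $T$ and the
$\mathcal A_p$ characteristics of the weights.

A locally integrable, almost everywhere positive definite matrix
function $W$ is in $\mathcal A_p$ if
$$
 \sup_Q\fint_Q\Big(\fint_Q\|W^{1/p}(x)W^{-1/p}(y)\|^{p'}dy
 \Big)^{p/p'}dx<\infty.
$$
We recall the standard facts; see \cite{Goldberg} and
\cite[Sections~1 and~2]{CUIM}.  There are positive definite reducing
matrices with
$$
 |\cW_Qe|\simeq\|W^{1/p}e\|_{p,Q},\qquad
 |\cW'_Qe|\simeq\|W^{-1/p}e\|_{p',Q},\qquad e\in\C^m.
$$
The matrix $\cW_Q\cW_Q'$ and its inverse are uniformly bounded, by the
$\mathcal A_p$ condition and H\"older's inequality respectively.  The
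scalar weights $|W^{1/p}e|^p$ and $|W^{-1/p}e|^{p'}$ belong to $A_p$
and $A_{p'}$, uniformly in $e\neq0$.

Apply the scalar reverse H\"older inequality to columns and rows.  We
obtain $\sigma>1$ such that, for $W\in\{U,V\}$, every constant matrix
$X$ and $1\leq\theta\leq\sigma^2$,
\begin{equation}\label{eq:reducing}
 \|W^{1/p}X\|_{\theta p,Q}\simeq\|\cW_QX\|,\qquad
 \|XW^{-1/p}\|_{\theta p',Q}\simeq\|X\cW_Q^{-1}\|.
\end{equation}
Let $Q\subset S$ be cubes with $|S|\lesssim|Q|$.  Enlarging the
averages in \eqref{eq:reducing} from $Q$ to $S$ shows that
$\cW_Q\cW_S^{-1}$ and $\cW_S\cW_Q^{-1}$ are bounded.  Hence
\begin{equation}\label{eq:RH}
 \|W^{1/p}\cW_Q^{-1}\|_{\sigma^2p,S}
 +\|\cW_QW^{-1/p}\|_{\sigma^2p',S}\lesssim1.
\end{equation}

A Calder\'on--Zygmund operator is an $L^2$-bounded operator $T$,
represented for disjoint supports by a scalar kernel $K$ with
$|K(x,y)|\lesssim|x-y|^{-d}$ and, for some $\delta>0$,
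$$
 |K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|
 \lesssim\frac{|x-x'|^\delta}{|x-y|^{d+\delta}},
 \qquad 2|x-x'|\leq|x-y|.
$$
It acts on vector functions one component at a time.  We use the
notion of non-degeneracy from \cite{HytSchatten}.

\begin{definition}\label{def:nondeg}
The kernel is non-degenerate if there are $c_0,C_0>0$ with the
following property.  For all $x\in\R^d$ and $r>0$, some $y$ with
$r\leq|x-y|\leq C_0r$ satisfies
$$
 \max\{|K(x,y)|,|K(y,x)|\}\geq c_0r^{-d}.
$$
\end{definition}

It is convenient to move the weights into the operator.  Put
$$
 \cC=V^{1/p}C_{B,T}U^{-1/p},\qquad
 H(x,y)=V^{1/p}(x)(B(x)-B(y))U^{-1/p}(y).
$$
All the norms of $C_{B,T}$ considered here equal those of $\cC$ on
unweighted $L^p(\R^d;\C^m)$.

The precise definition is the one in \cite{LLSW}.  Let
$f=U^{1/p}\varphi$ and $g=V^{-1/p}\psi$, where $\varphi,\psi$ are
bounded and compactly supported.  Call $f,g$ admissible if also
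$B\varphi,B^*\psi\in L^2$.  By truncation, admissible functions are
dense in $L^p$ and $L^{p'}$.  With $F=(\varphi,-B\varphi)$ and
$G=(B^*\psi,\psi)$, we define
\begin{equation}\label{eq:lift}
 \langle\cC f,g\rangle=\langle TF,G\rangle,
 \qquad\text{and note that}\qquad
 \langle F(y),G(x)\rangle=\langle H(x,y)f(y),g(x)\rangle.
\end{equation}
Boundedness of $\cC$ means that this form is bounded on
$L^p\times L^{p'}$.  In that case
\begin{equation}\label{eq:kernel}
 \langle\cC f,g\rangle
 =\iint K(x,y)\langle H(x,y)f(y),g(x)\rangle\,dy\,dx
\end{equation}
whenever $\varphi,\psi$ are bounded and have disjoint compact
supports.  To see this, restrict $\varphi,\psi$ to $\{\|B\|\leq n\}$
and let $n\to\infty$.

In this notation Theorem A reads as follows.

\begin{theorem}\label{thm:bounded}
We have $\|\cC\|\lesssim\sup_Q\omega_Q$.  If $K$ is non-degenerate,
then $\sup_Q\omega_Q\lesssim\|\cC\|$.
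\end{theorem}

\section{The two local estimates}

For a cube $Q$, put
$$
 \Phi_Q=V^{1/p}(B-B_Q)\cU_Q^{-1},\qquad
 \Psi_Q=\cV_Q(B-B_Q)U^{-1/p}.
$$
Then $\alpha_Q=\|\Phi_Q\|_{p,Q}$ and, on taking adjoints,
$\beta_Q\simeq\|\Psi_Q\|_{p',Q}$.  Moreover,
\begin{equation}\label{eq:factor}
 H(x,y)=\Phi_Q(x)\cdot\cU_QU^{-1/p}(y)
        -V^{1/p}(x)\cV_Q^{-1}\cdot\Psi_Q(y).
\end{equation}
Define $\rho\in(1,\infty)$ by
$2/\rho=(\sigma^{-1}-\sigma^{-2})/\max\{p,p'\}$, and let
$$
 \Gamma_Q=\Big\|\sup_{R\in\D(Q)}\gamma_R\one_R\Big\|_{\rho,Q}.
$$

\begin{lemma}\label{lem:JN}
For every cube $Q$,
$$
 \gamma_Q\lesssim\omega_Q\lesssim
 \|\Phi_Q\|_{\sigma p,Q}+\|\Psi_Q\|_{\sigma p',Q}\lesssim\Gamma_Q.
$$
\end{lemma}

\begin{proof}
We have $\gamma_Q\leq\|\cV_QV^{-1/p}\|_{p',Q}\,\alpha_Q
\lesssim\omega_Q$, and the second inequality is H\"older's.  It
remains to prove the third.

Given a cube $R$, select the maximal $R'\in\D(R)$ on which the average
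of $\|\cV_R(B-B_R)\cU_R^{-1}\|$ exceeds $2\gamma_R$.  Their total
measure is at most $|R|/2$, and the Calder\'on--Zygmund decomposition
gives
$$
 \one_R(B-B_R)=G_R+\sum_{R'}\one_{R'}(B-B_{R'}),\qquad
 \|\cV_RG_R\cU_R^{-1}\|\leq2^{d+1}\gamma_R\one_R.
$$
Start with $\cG_0=\{Q\}$ and let $\cG_{k+1}$ consist of the cubes
selected from the members of $\cG_k$.  The cubes in $\cG_k$ are
disjoint, and their union $\Omega_k$ has measure at most $2^{-k}|Q|$.
Therefore
$$
 B-B_Q=\sum_{k\geq0}\sum_{R\in\cG_k}G_R
 \quad\text{almost everywhere on }Q.
$$

Put $s=\sigma p$, $w=\|U^{1/p}\cU_Q^{-1}\|$ and
$h=\sup_{R\in\D(Q)}\gamma_R\one_R$.  By \eqref{eq:reducing},
$$
 \|V^{1/p}G_R\cU_Q^{-1}\|_{s,R}
 \lesssim\|V^{1/p}\cV_R^{-1}\|_{s,R}\,\gamma_R\,\|\cU_R\cU_Q^{-1}\|
 \lesssim\gamma_R\|w\|_{s,R}\leq\|hw\|_{s,R}.
$$
Sum the $s$th powers within each generation, and then sum the
generations.  Since $2/\rho+1/(\sigma s)\leq1/s$, H\"older's
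inequality and \eqref{eq:RH} give
$$
 \|\Phi_Q\|_{s,Q}
 \lesssim\sum_{k\geq0}\|\one_{\Omega_k}hw\|_{s,Q}
 \leq\sum_{k\geq0}2^{-k/\rho}\|h\|_{\rho,Q}\|w\|_{\sigma s,Q}
 \lesssim\Gamma_Q.
$$
For $\Psi_Q$, take $s=\sigma p'$ and $w=\|\cV_QV^{-1/p}\|$.  Then
$$
 \|\cV_QG_RU^{-1/p}\|_{s,R}
 \lesssim\|\cV_Q\cV_R^{-1}\|\,\gamma_R\,\|\cU_RU^{-1/p}\|_{s,R}
 \lesssim\|hw\|_{s,R},
$$
and the same summation applies.
\end{proof}

Let $\cQ_N$ be the family of cubes $Q\subset[-N,N]^d$ with
$\ell(Q)\geq1/N$.  For nonnegative numbers $c=(c_Q)$ indexed by all
cubes, put
$$
 \tau(c)=\lim_{N\to\infty}\sup_{Q\notin\cQ_N}c_Q.
$$
A cube with $1/a<\ell(Q)<a$ and $\dist(Q,0)<a$ belongs to $\cQ_{2a}$.
Conversely, all cubes in $\cQ_N$ satisfy these inequalities when $a$
is large.  Thus $\tau(\omega)=\mathcal T_{V,U,p}(B)$.

\begin{proposition}\label{prop:compare}
The families $\gamma$, $\omega$ and $\Gamma$ have
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
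\item comparable suprema;
\item comparable values of $\tau$, if these suprema are finite;
\item comparable norms in $\ell^{r,q}(\D)$, for every dyadic system
$\D$, $1<r<\infty$ and $1\leq q\leq\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:JN}, it suffices in each case to estimate $\Gamma$
by $\gamma$.  For (i) this is immediate.

For (ii), let $\lambda>\tau(\gamma)$ and choose $N$ so that
$\gamma_R\leq\lambda$ for $R\notin\cQ_N$.  Let $M>N$ and
$Q\notin\cQ_M$.  If $Q$ contains no member of $\cQ_N$, then
$\Gamma_Q\leq\lambda$.  Otherwise $Q$ meets both $[-N,N]^d$ and the
complement of $[-M,M]^d$.  Then $\ell(Q)\geq M-N$, and
$$
 \Gamma_Q\leq\lambda+\Big(\frac{2N}{M-N}\Big)^{d/\rho}\sup_R\gamma_R.
$$
Letting $M\to\infty$ gives $\tau(\Gamma)\leq\lambda$.

For (iii), regard $\gamma\mapsto\Gamma$ as a sublinear map on
sequences indexed by $\D$.  It is bounded on $\ell^\infty$.  It is
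also bounded on $\ell^1$, because
$$
 \Gamma_Q\leq\sum_{R\in\D(Q)}(|R|/|Q|)^{1/\rho}\gamma_R
$$
and each $R$ has one ancestor of each size.  Now apply the
Marcinkiewicz interpolation theorem for Lorentz spaces.
\end{proof}

The second estimate recovers $\gamma_Q$ from the commutator.

\begin{lemma}\label{lem:test}
Suppose that $K$ is non-degenerate and $\cC$ is bounded.  There is a
constant $\Lambda$ such that, for each cube $Q$, some functions
$f_Q,g_Q$ supported in $\Lambda Q$ satisfy
$$
 \|f_Q\|_{\sigma p,\Lambda Q}\lesssim|Q|^{-1/p},\qquad
 \|g_Q\|_{\sigma p',\Lambda Q}\lesssim|Q|^{-1/p'},\qquad
 \gamma_Q\lesssim|\langle\cC f_Q,g_Q\rangle|.
$$
\end{lemma}

\begin{proof}
Use Definition~\ref{def:nondeg} at the center of $Q$ with
$r=A\ell(Q)$, where $A\geq4\sqrt d$.  We obtain two separated cubes
$X,Y$ of side $\ell(Q)$, one of which is $Q$, such that the value
$\kappa$ of $K$ at the center of $X\times Y$ satisfies
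$|\kappa|\geq c_0A^{-d}|Q|^{-1}$.  On $X\times Y$ we have
$|K-\kappa|\leq CA^{-d-\delta}|Q|^{-1}$.  Fix $A$ so large that
$|K/\kappa-1|\leq1/6$ there.  Both cubes lie in $\Lambda Q$, with
$\Lambda=2C_0A+1$.

Let $b=\langle\cV_QB\cU_Q^{-1}e_i,e_l\rangle$ be the matrix entry with
the largest mean oscillation on $Q$.  Then
$$
 \gamma_Q\leq m^2\fint_Q|b-b_Q|\leq2m^2O,\qquad
 O:=\fint_X\fint_Y|b(x)-b(y)|\,dy\,dx<\infty.
$$
For a bounded function $k$ on $X\times Y$, put
$$
 L(k)=\sup_{|u|,|v|\leq1}\Big|\fint_X\fint_Y
 k(x,y)(b(x)-b(y))u(y)\overline{v(x)}\,dy\,dx\Big|,
$$
where $u,v$ are scalar functions.  Taking $u=1$, $v=1$ or both shows
that each of $\fint_X|b-b_Y|$, $\fint_Y|b-b_X|$ and $|b_X-b_Y|$ is at
most $L(1)$.  Their sum is at least $O$.  Hence
$$
 O\leq3L(1)\leq3L(K/\kappa)+O/2,
$$
and so $\gamma_Q\lesssim|Q|L(K)$.

Choose $u,v$ attaining at least half of $L(K)$, and set
$$
 f_Q=|Q|^{-1/p}\one_Yu\,U^{1/p}\cU_Q^{-1}e_i,\qquad
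 g_Q=|Q|^{-1/p'}\one_Xv\,V^{-1/p}\cV_Qe_l.
$$
By \eqref{eq:kernel}, $|\langle\cC f_Q,g_Q\rangle|\geq|Q|L(K)/2$.  The
two size estimates follow from \eqref{eq:RH}.
\end{proof}

\section{Proof of the boundedness theorem}

\subsection{The upper estimate}
We use the convex-body domination theorem of Nazarov, Petermichl,
Treil and Volberg \cite[Theorem~3.4]{NPTV}, written in terms of
support functions.  The complex case follows from the real one by
treating the real and imaginary parts of $T$ separately.

\begin{theorem}\label{thm:NPTV}
Let $T$ be a Calder\'on--Zygmund operator and let
$F\in L^2(\R^d;\C^n)$ have compact support.  There are a countable
family $\cF$ of cubes and sets $E_Q\subset Q$, with
$|E_Q|\gtrsim|Q|$ and $\sum_{Q\in\cF}\one_{E_Q}\lesssim1$, such that
$$
 |\langle TF(x),\xi\rangle|
 \lesssim\sum_{Q\in\cF}\one_Q(x)\fint_Q|\langle F(y),\xi\rangle|\,dy
$$
for almost every $x$ and all $\xi\in\C^n$.  The constants depend only
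on $d$, $n$ and the constants of $T$.
\end{theorem}

Put $p_1=(\sigma p')'<p$ and $p_2=(\sigma p)'<p'$.  For admissible
$f,g$, apply Theorem~\ref{thm:NPTV} in \eqref{eq:lift} with
$\xi=G(x)$.  By \eqref{eq:factor}, H\"older's inequality,
\eqref{eq:RH} and Lemma~\ref{lem:JN},
\begin{equation}\label{eq:sparse}
\begin{split}
 |\langle\cC f,g\rangle|
 &\lesssim\sum_{Q\in\cF}|Q|\fint_Q\fint_Q
   \|H(x,y)\|\,|f(y)|\,|g(x)|\,dy\,dx\\
 &\lesssim\sum_{Q\in\cF}\Gamma_Q|Q|\,\|f\|_{p_1,Q}\|g\|_{p_2,Q}.
\end{split}
\end{equation}
Using the sets $E_Q$, we also have
\begin{equation}\label{eq:maximal}
 \sum_{Q\in\cF}|Q|\,\|f\|_{p_1,Q}\|g\|_{p_2,Q}
 \lesssim\int M_{p_1}f\,M_{p_2}g\lesssim\|f\|_p\|g\|_{p'}.
\end{equation}
Thus $\|\cC\|\lesssim\sup_Q\Gamma_Q\simeq\sup_Q\omega_Q$.

\subsection{The lower estimate}
The functions in Lemma~\ref{lem:test} satisfy
$\|f_Q\|_p+\|g_Q\|_{p'}\lesssim1$.  Hence $\gamma_Q\lesssim\|\cC\|$
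for every $Q$.  Proposition~\ref{prop:compare}(i) completes the proof
of Theorem~\ref{thm:bounded}.

\section{The compactness theorem}

A compact operator is bounded, so Theorem B follows from
Theorem~\ref{thm:bounded} and the next result.

\begin{theorem}\label{thm:compact}
Let $B\in\BMO^p_{V,U}$.  Then $\|\cC\|_{\ess}\lesssim\tau(\omega)$.
If $K$ is non-degenerate, then $\tau(\omega)\lesssim\|\cC\|_{\ess}$.
\end{theorem}

\subsection{The upper essential norm}
Let $\lambda>\tau(\Gamma)$.  Choose $N$ so that $\Gamma_Q\leq\lambda$
for $Q\notin\cQ_N$, and put $E=[-N,N]^d$.  In \eqref{eq:sparse},
estimate the cubes outside $\cQ_N$ by \eqref{eq:maximal}.  The
remaining cubes lie in $E$, have measure at least $N^{-d}$ and satisfy
$\sum|Q|\lesssim|E|$.  We obtain
\begin{equation}\label{eq:split}
 |\langle\cC f,g\rangle|
 \lesssim\lambda\|f\|_p\|g\|_{p'}
 +C_N\|\one_Ef\|_{p_1}\|\one_Eg\|_{p_2},
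\end{equation}
where $C_N$ depends on $N$ and $\sup_Q\Gamma_Q$.  By density this
holds for all $f\in L^p$ and $g\in L^{p'}$.

Partition $E$ into congruent cubes $P$, and write $P\sim P'$ when
their closures meet.  Then
$$
 \cC=\one_{E^c}\cC+\one_E\cC\one_{E^c}
 +\sum_{P\sim P'}\one_P\cC\one_{P'}
 +\sum_{P\not\sim P'}\one_P\cC\one_{P'}.
$$
By \eqref{eq:split}, the first two terms have norm $\lesssim\lambda$.
The same estimate and H\"older's inequality give
$$
 \|\one_P\cC\one_{P'}\|\lesssim\lambda+C_N|P|^{1/p_1+1/p_2-1}.
$$
The exponent is positive, so the right side is at most $2\lambda$ for
a fine enough partition.  Grouping the pairs $P\sim P'$ by the
position of $P'$ relative to $P$ splits the third term into $3^d$
direct sums.  Its norm is therefore $\lesssim\lambda$.

The fourth term is compact.  Indeed, if $P\not\sim P'$, then $K$ is
bounded on $P\times P'$.  By \eqref{eq:kernel} and \eqref{eq:factor}
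with $Q=E$, the operator $\one_P\cC\one_{P'}$ has a kernel in
$L^p_x(L^{p'}_y)$.  The norm of this space dominates the operator
norm, and kernels of finite rank are dense in it.

We conclude that
$\|\cC\|_{\ess}\lesssim\tau(\Gamma)\simeq\tau(\omega)$.

\subsection{The lower essential norm}
Choose $Q_n\notin\cQ_n$ with $\gamma_{Q_n}\to\tau(\gamma)$.  After
passing to a subsequence, either $\ell(Q_n)\to0$, or
$\ell(Q_n)\to\infty$, or the side lengths are bounded and
$\dist(Q_n,0)\to\infty$.  For a bounded set $E$, the functions of
Lemma~\ref{lem:test} satisfy
$$
 \int_E|f_{Q_n}|\lesssim
 |Q_n|^{\frac1{\sigma p}-\frac1p}\,
 |E\cap\Lambda Q_n|^{1-\frac1{\sigma p}}.
$$
This tends to zero in each of the three cases.  Since $(f_{Q_n})$ is
bounded in $L^p$, it tends weakly to zero.  For every compact $A$ we
then have $\|Af_{Q_n}\|_p\to0$, and so
$$
 \tau(\omega)\simeq\tau(\gamma)
 \lesssim\limsup_{n\to\infty}|\langle(\cC-A)f_{Q_n},g_{Q_n}\rangle|
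 \lesssim\|\cC-A\|.
$$
This proves Theorem~\ref{thm:compact}.

\section{Schatten classes for Riesz-transform commutators}

From now on $p=2$ and $T=R_j$, with kernel $K_j(x-y)$, where
$K_j(z)=c_dz_j|z|^{-d-1}$.  The class $\Sch^{r,q}$ consists of the
compact operators whose singular values $s_n$ belong to $\ell^{r,q}$,
and $\Sch^r=\Sch^{r,r}$.  Theorem C takes the following form.

\begin{theorem}\label{thm:Schatten}
For $1<r<\infty$ and $1\leq q\leq\infty$, we have
$\|\cC\|_{\Sch^{r,q}}\simeq\|B\|_{\mathfrak B^{r,q}_{V,U}}$.
\end{theorem}

\subsection{The NWO estimate}
Let $\D$ be a dyadic system.  We call $(f_Q)_{Q\in\D}$ an NWO family
if, for a fixed $\Lambda$, each $f_Q$ is supported in $\Lambda Q$ and
$\|f_Q\|_{2\sigma,\Lambda Q}\lesssim|Q|^{-1/2}$.  We include a proof
of the Rochberg--Semmes estimate, valid for scalar and vector
functions alike.

\begin{lemma}\label{lem:NWO}
For NWO families $(f_Q)$ and $(g_Q)$, $1<r<\infty$ and
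$1\leq q\leq\infty$,
$$
 \big\|(\langle Af_Q,g_Q\rangle)_{Q\in\D}\big\|_{\ell^{r,q}}
 \lesssim\|A\|_{\Sch^{r,q}}.
$$
\end{lemma}

\begin{proof}
Let $A=\sum_ks_k\langle\cdot,u_k\rangle v_k$ be the Schmidt expansion.
Recall that $p_1=(2\sigma)'<2$.  Fix $n$ and put
$h=\sum_{k\leq n}s_k\,M_{p_1}u_k\,M_{p_1}v_k$.  The maximal theorem
and H\"older's inequality give
$$
 \|h\|_1\lesssim\sum_{k\leq n}s_k,\qquad
 |\langle Af_Q,g_Q\rangle|\lesssim|Q|\inf_Qh+s_n.
$$
For $\lambda>0$, summing a geometric series shows that
$$
 \#\{Q:|Q|\inf_Qh>\lambda\}
 \leq\int\sum_{\substack{Q\ni x\\|Q|h(x)>\lambda}}\frac1{|Q|}\,dx
 \leq\frac{2\|h\|_1}\lambda.
$$
Hence the $n$th largest of the numbers $|\langle Af_Q,g_Q\rangle|$ is
$\lesssim n^{-1}\sum_{k\leq n}s_k$.  Hardy's inequality in
$\ell^{r,q}$ finishes the proof.
\end{proof}

\subsection{The upper estimate}
Suppose that $B\in\mathfrak B^{r,q}_{V,U}$, and let $\D$ be the
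standard dyadic system.  For $Q\in\D$, choose a cube $S(Q)\supset3Q$
in one of the adjacent systems with $|S(Q)|\lesssim|Q|$.  Put
$\lambda_Q=\Gamma_{S(Q)}$.  Each cube is chosen a bounded number of
times, so Proposition~\ref{prop:compare}(iii) gives
\begin{equation}\label{eq:lambda}
 \|\lambda\|_{\ell^{r,q}}\lesssim\|B\|_{\mathfrak B^{r,q}_{V,U}}.
\end{equation}

A smooth dyadic partition of unity gives
$K_j(z)=\sum_{k\in\Z}2^{kd}\zeta(2^kz)$, where $\zeta$ is smooth and
supported in $\{1/4\leq|z|\leq1\}$.  On $[-\pi,\pi]^d$, write
$\zeta(z)=\sum_{n\in\Z^d}c_ne^{in\cdot z}$, with
$\sum_n|c_n|<\infty$.  Put $e_{n,Q}(x)=e^{in\cdot x/\ell(Q)}$.  For
$x\neq y$ we obtain the absolutely convergent series
$$
 K_j(x-y)=\sum_nc_n\sum_{Q\in\D}\frac1{|Q|}
 \one_Q(x)e_{n,Q}(x)\,\one_{3Q}(y)\overline{e_{n,Q}(y)}.
$$

Write $S=S(Q)$.  For $1\leq l\leq2m$, let $g_Q^{n,l}$ and $f_Q^{n,l}$
be the $l$th columns of the $m\times2m$ matrices
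$$
 \frac{\one_Qe_{n,Q}}{|Q|^{1/2}}
 \begin{pmatrix}\lambda_Q^{-1}\Phi_S&\ -V^{1/2}\cV_S^{-1}\end{pmatrix}
 \qquad\text{and}\qquad
 \frac{\one_{3Q}e_{n,Q}}{|Q|^{1/2}}
 \begin{pmatrix}U^{-1/2}\cU_S&\ \lambda_Q^{-1}\Psi_S^*\end{pmatrix},
$$
with $0/0=0$.  By Lemma~\ref{lem:JN} and \eqref{eq:RH}, these are NWO
families, uniformly in $n$ and $l$.  Formula \eqref{eq:factor} for the
cube $S$ gives
\begin{equation}\label{eq:expansion}
 K_j(x-y)H(x,y)
 =\sum_{n,l}c_n\sum_{Q\in\D}\lambda_Q\,g_Q^{n,l}(x)f_Q^{n,l}(y)^*.
\end{equation}

We check that this series represents $\cC$.  For $f,g\in L^2$, apply
Lemma~\ref{lem:NWO} with exponents $(r',q')$ to the rank-one operator
$\langle\cdot,|f|\rangle|g|$.  H\"older's inequality for Lorentz
sequences gives
$$
 \sum_{n,l}|c_n|\sum_Q\lambda_Q
 \langle|f|,|f_Q^{n,l}|\rangle\langle|g_Q^{n,l}|,|g|\rangle
 \lesssim\|\lambda\|_{\ell^{r,q}}\|f\|_2\|g\|_2.
$$
Thus the integral in \eqref{eq:kernel} converges absolutely for all
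$f,g\in L^2$.  It defines a bounded form and may be computed termwise
from \eqref{eq:expansion}.  The truncated Riesz transforms converge
strongly to $R_j$ on $L^2$.  By dominated convergence, the form
therefore agrees with \eqref{eq:lift} on admissible functions.

For an operator $A$ of finite rank, Lemma~\ref{lem:NWO} now yields
$$
 |\tr(A^*\cC)|
 \leq\sum_{n,l}|c_n|\sum_Q\lambda_Q
 |\langle Af_Q^{n,l},g_Q^{n,l}\rangle|
 \lesssim\|\lambda\|_{\ell^{r,q}}\|A\|_{\Sch^{r',q'}}.
$$
By trace duality \cite[Chapter~III]{GK} and \eqref{eq:lambda}, we have
$\cC\in\Sch^{r,q}$ and
$\|\cC\|_{\Sch^{r,q}}\lesssim\|B\|_{\mathfrak B^{r,q}_{V,U}}$.

\subsection{The lower estimate}
The Riesz kernel is non-degenerate, as one sees by taking $x-y$
parallel to $e_j$.  The functions in Lemma~\ref{lem:test} form NWO
families.  Hence, on each adjacent system,
$$
 \|\omega\|_{\ell^{r,q}}\simeq\|\gamma\|_{\ell^{r,q}}
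 \lesssim\big\|(\langle\cC f_Q,g_Q\rangle)_Q\big\|_{\ell^{r,q}}
 \lesssim\|\cC\|_{\Sch^{r,q}}.
$$
This proves Theorem~\ref{thm:Schatten}.

\begin{remark}
In \cite{LLSW}, Schatten membership means that some
$\cC'\in\Sch^{r,q}$ satisfies \eqref{eq:kernel} for separated
supports.  This is the same notion.  Lemma~\ref{lem:test} uses only
\eqref{eq:kernel}, so the lower estimate applies to $\cC'$.  The upper
estimate then shows that $D=\cC-\cC'$ is compact.  For cubes of one
dyadic generation, $\one_PD\one_{P'}=0$ unless $P\sim P'$.  Hence
$\|D\|\leq3^d\sup_P\|\one_PD\|$.  By compactness, this tends to zero
with $\ell(P)$.
\end{remark}

\section{Constant symbols and the critical index}

In this section we prove Theorem C$'$.  Let $d\geq2$ and
$1\leq t\leq d/(d-1)$.

\subsection{Nonconstant symbols}
Let $r>(d-1)t$ and choose $a$ with $(d-1)/r<a<1/t$.  Put
$$
 \eta(x)=\min\big\{1,\big||x|-1\big|\big\},\quad
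 U=\eta^{-a}I_m,\quad V=\eta^aI_m,\quad B=\one_{\{|x|<1\}}I_m.
$$
Then $\nu=\eta^{-a}\in L^t_{\rm loc}$.  The function $\eta$ is
Lipschitz, and $|Q\cap\{\eta<h\}|\lesssim h\,\ell(Q)^{d-1}$ for
$h\leq1$.  With $\eta^*_Q=\sup_Q\eta$, it follows that
$$
 |Q\cap\{\eta<\varepsilon\eta^*_Q\}|\lesssim\varepsilon|Q|,
 \qquad0<\varepsilon<1.
$$
Since $a<1$, we get $\fint_Q\eta^{\pm a}\simeq(\eta^*_Q)^{\pm a}$.
Thus $U,V\in\mathcal A_2$ and
$\gamma_Q\simeq(\eta^*_Q)^a\|B-B_Q\|_{1,Q}$.

Only cubes meeting the unit sphere have $\gamma_Q\neq0$.  For
$k\geq0$, a dyadic system contains $O(2^{k(d-1)})$ such cubes of side
$2^{-k}$, and they satisfy $\gamma_Q\lesssim2^{-ka}$.  It contains
$O(1)$ such cubes of side $2^k$, and they satisfy
$\gamma_Q\lesssim2^{-kd}$.  Therefore
$$
 \sum_Q\gamma_Q^r\lesssim
 \sum_{k\geq0}\big(2^{k(d-1-ar)}+2^{-kdr}\big)<\infty.
$$
As $r>1$, Proposition~\ref{prop:compare}(iii) and
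Theorem~\ref{thm:Schatten} give $\cC\in\Sch^r$.  This proves part (i).

\subsection{Rigidity}
We sum oscillations along rows of cubes.  This is a discrete form of
the curve-family argument used for unweighted Besov spaces by Bourdon
and Pajot \cite{BP}.

Constant symbols have zero commutator.  Conversely, let
$\cC\in\Sch^r$ with $r\leq(d-1)t$ and $\nu\in L^t_{\rm loc}$.  By
\eqref{eq:reducing} we always have $\nu\in L^\sigma_{\rm loc}$, so we
may assume that $t>1$.  The Schatten classes increase with $r$, so we
may also assume that $r=(d-1)t>1$.  Theorem~\ref{thm:Schatten} and
\eqref{eq:lambda} then give $\lambda\in\ell^r(\D)$.

Let $Q\in\D$, $S=S(Q)$ and $\nu_Q=\fint_Q\nu$.  Almost everywhere,
$$
 \|\cU_S\|\,\|\cV_S^{-1}\|
 \leq\nu(x)\,\|\cU_SU^{-1/2}(x)\|\,\|V^{1/2}(x)\cV_S^{-1}\|.
$$
By \eqref{eq:RH} and Chebyshev's inequality, the product of the last
two factors is $\lesssim1$ on half of $Q$.  Thus
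$\|\cU_S\|\,\|\cV_S^{-1}\|\lesssim\nu_Q$.  If $Q'$ is a neighbor of
$Q$ of the same size, then
\begin{equation}\label{eq:step}
 \|B_Q-B_{Q'}\|\lesssim\|B-B_S\|_{1,S}
 \leq\|\cV_S^{-1}\|\,\gamma_S\,\|\cU_S\|\lesssim\lambda_Q\nu_Q.
\end{equation}

Fix $E=[-N,N)^d$, with $N$ a positive integer, and a coordinate
direction $e_i$.  Arrange the dyadic cubes of side $2^{-k}$ in $E$
into rows $L$ parallel to $e_i$.  Let $o_L$ be the maximum of
$\|B_Q-B_{Q'}\|$ over $Q,Q'\in L$.  Since $1/r+1/t=d/r\geq1$, estimate
\eqref{eq:step} and H\"older's inequality give
$$
 o_L\lesssim\sum_{Q\in L}\lambda_Q\nu_Q
 \leq\Big(\sum_{Q\in L}\lambda_Q^r\Big)^{1/r}
     \Big(\sum_{Q\in L}\nu_Q^t\Big)^{1/t}.
$$
Raise this to the power $r/d$ and apply H\"older's inequality to the
sum over the rows:
$$
 2^{-k(d-1)}\sum_Lo_L^{r/d}
 \lesssim\Big(\sum_{\ell(Q)=2^{-k}}\lambda_Q^r\Big)^{1/d}
 \Big(\int_E\nu^t\Big)^{(d-1)/d}.
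$$
The right side tends to zero as $k\to\infty$, because
$\lambda\in\ell^r$.

Each row has measure $2N\,2^{-k(d-1)}$, and the dyadic averages of $B$
converge to $B$ almost everywhere.  For every $h\in\R$, Fatou's lemma
now gives
$$
 \int_{E\cap(E-he_i)}\|B(x+he_i)-B(x)\|^{r/d}\,dx=0.
$$
Since $N$, $i$ and $h$ are arbitrary, $B$ is invariant under all
translations.  It is therefore constant almost everywhere, which
proves part (ii).

\end{document}
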